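\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\bar v}

\title[Maximal values of finite-type invariants]
{On the maximal values of finite-type invariants of knots with $n$ crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove Willerton's conjecture: the order 3 invariant of a knot with $n$
crossings satisfies $|v_3| \le n(n^2-1)/24$. Equality holds only for the torus
knots of type $(2,\pm n)$.

For an invariant of arbitrary order $m$ we show that a combinatorial formula
depending only on its weight system gives its value up to $O(n^{m-1/2})$. This
determines the optimal constant in the Lin--Wang--Bar-Natan estimate
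$|v|=O(n^m)$. In particular, the $(2,n)$ torus knots asymptotically maximize all
coefficients of the Conway polynomial and all Taylor coefficients of the Jones
polynomial.
\end{abstract}

\maketitle

\section{Introduction}
\label{int}

For a real-valued knot invariant $v$, denote by $M_n(v)$ the maximum of $|v(K)|$
over all knots $K$ having a diagram with at most $n$ crossings. An upper bound
for $M_n(v)$ turns $v$ into a lower bound for the crossing number.

X.-S.~Lin and Z.~Wang \cite{LW} conjectured that $M_n(v)=O(n^m)$ if $v$ is a
finite-type invariant of order $m$, and D.~Bar-Natan \cite{BN} proved this. The
estimate also follows from M.~Goussarov's theorem \cite{GPV} that every such
invariant has a combinatorial formula of Polyak--Viro type \cite{PV}. These
arguments do not give the optimal constant. To our knowledge, it has been found
only in order 2.

In \cite{V}, V.~A.~Vassiliev obtains combinatorial formulas by descending the
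filtration of the resolved discriminant. He starts from the principal part of a
class, and at each level spans the boundary of the chain constructed so far. Our
expansion of an invariant in the signs of the crossings has similar levels. Instead of
computing the lower terms, we {\em estimate them one level after another}. It turns
out that on plane diagrams they are all negligible in comparison with the
principal part.

We begin with three conventions.

{\bf 1. Normalization.} An invariant is extended to singular knots by the rule
$v(K_\times)=v(K_+)-v(K_-)$. It has {\em order $\le m$} if it vanishes on knots
with more than $m$ double points. Its values on knots with $m$ double points then
define a function $w$ on chord diagrams with $m$ chords, its {\em principal part}
or {\em weight system}. The invariants $v_2$ and $v_3$, of orders 2 and 3, vanish
on the unknot and are equal to 1 on the right trefoil; $v_3$ changes sign under
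reflection.

{\bf 2. Shadows.} A {\em shadow} is a generic immersion $\Gamma$ of the oriented
circle into $\R^2$. A knot diagram is a shadow with a sign $\eps_a=\pm1$ (the
local writhe) at each crossing $a$. For a set $S$ of crossings we put
$\eps_S=\prod_{a\in S}\eps_a$, and denote by $\Gamma_S$ the chord diagram formed
by these crossings.

{\bf 3. Constants.} The letter $C$ and the symbol $O(\cdot)$ refer to constants
which depend only on the invariant $v$, unless the contrary is stated.

\subsection{Results for order three}

The model statement is the following one. Here $T(2,n)$ is the torus knot of type
$(2,n)$, with $n$ odd.

\begin{proposition}[see \cite{PV2}]
\label{two}
If $K$ has a diagram with $n$ crossings, then $|v_2(K)|\le\lfloor n^2/8\rfloor$.
For odd $n$ this bound is attained by $T(2,n)$.
\end{proposition}

S.~Willerton \cite{W} computed $v_3$ for the prime knots with up to 12 crossings.
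He conjectured that the same torus knots are extremal for it, that is,
$$
|v_3(K)|\le \lfloor n(n^2-1)/24\rfloor ;
$$
this is Conjecture 2.11 in the problem list \cite{Oh}. The bound proved in
\cite{W} is $n(n-1)(n-2)/4$, and a bound asymptotic to $n^3/15$ is attributed in
\cite{Oh} to N.~Okuda. The case of torus knots was treated by S.~Abe \cite{Abe}.

\begin{theorem}
\label{three}
Let a knot $K$ have a diagram with $n\ge3$ crossings, and let $\nu$ be the number
of pairs of non-intersecting chords in its Gauss diagram. Then
\begin{equation}
\label{will}
|v_3(K)|\le \frac{n(n^2-1)}{24}-\frac{\nu}{4}.
\end{equation}
In particular, Willerton's conjecture is true. Moreover,

a) if $n$ is odd, then $|v_3(K)|=n(n^2-1)/24$ if and only if $K=T(2,\pm n)$;

b) if $n$ is even, then $|v_3(K)|\le n(n^2-4)/24$.
\end{theorem}

This theorem is proved in \S~\ref{proof1}.

\subsection{Answers for all orders}

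A {\em marked shadow} is a pair $(\Gamma,S)$, where $S$ is a set of crossings of
the shadow $\Gamma$. The other crossings are called {\em free}. A {\em state} is
a choice of signs at the free crossings. It defines a singular knot whose double
points correspond to $S$. Denote by $\bv(\Gamma,S)$ the arithmetic mean of the
values of $v$ on these singular knots over all states.

\begin{theorem}
\label{main}
Let $v$ be an invariant of order $\le m$. For any shadow $\Gamma$ with $n\ge1$
crossings and any set $S$ of $j\le m$ of them,
$$
|\bv(\Gamma,S)|\le C\, n^{\frac32\lfloor (m-j)/2\rfloor}.
$$
\end{theorem}

\begin{corollary}
\label{formula}
If $K$ is given by a diagram $(\Gamma,\eps)$ with $n\ge 1$ crossings, then
\begin{equation}
\label{asym}
v(K)=\frac1{2^m}\sum_{|S|=m}\eps_S\, w(\Gamma_S)+O(n^{m-1/2}).
\end{equation}
\end{corollary}

Thus, up to the error term, it does not matter which way the arrows of the Gauss
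diagram point.

\begin{corollary}
\label{random}
Fix any shadow with $n\ge 1$ crossings and choose its signs by independent
tosses of a fair coin. Then $\E v=O(n^{\frac32\lfloor m/2\rfloor})$ and
$(\E v^2)^{1/2}=O(n^{3m/4})$.
\end{corollary}

For $v_2$ these statements follow from \cite{LW}, \cite{P} and a theorem of
H.-C.~Chang and J.~Erickson \cite{CE}; see \S~\ref{casson}. In that case the
exponent in Theorem~\ref{main} and in (\ref{asym}) cannot be lowered. We prove
Theorem~\ref{main} and both corollaries in \S~\ref{proof2}.

Now let $D$ be a nonempty chord diagram with any number of chords, each supplied
with a sign. Pick $m$ of its chords independently and uniformly, and replace a
chord picked $t$ times by $t$ pairwise intersecting copies lying close to it.
Let $w\langle D\rangle$ be the expectation of the product of the $m$ signs and of
the value of $w$ on the resulting diagram. Put
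$\lambda(w)=\sup_D|w\langle D\rangle|$. If $X_m$ is the diagram of $m$ pairwise
intersecting chords, then
\begin{equation}
\label{lam}
|w(X_m)|\le\lambda(w)\le\max|w| ,
\end{equation}
the first inequality being given by the diagram $D$ with one chord.

\begin{theorem}
\label{const}
Let $m\ge2$.

A. For any invariant $v$ of order $\le m$ with weight system $w$,
$$
\lim_{n\to\infty}\frac{M_n(v)}{n^m}=\frac{\lambda(w)}{2^m\,m!}.
$$

B. If $m$ is even and $c_m$ is the coefficient of $z^m$ in the Conway polynomial,
then
$$
M_n(c_m)=\frac{n^m}{2^m\,m!}+O(n^{m-1/2}).
$$

C. If $j_m$ is the coefficient of $h^m$ in the Jones polynomial $V(e^h)$, then
$$
M_n(j_m)=\frac{3^m-3}{2^{m+1}\,m!}\,n^m+O(n^{m-1/2}).
$$

In B and C these asymptotics are realized by the torus knots $T(2,n')$, where
$n'$ is the odd one of the numbers $n-1$, $n$.
\end{theorem}

Since $j_2=-3v_2$ and $j_3=-6v_3$, statement C extends Proposition~\ref{two} and
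Theorem~\ref{three} to all orders. For $m\ge4$ we obtain only the leading term of
the maximum, not its exact value. The proof is given in \S~\ref{proof3}.

\section{Methodology: the symmetric formula}
\label{method}

The basic step in \cite{V} is to represent the set of maps $f:S^1\to\R^3$ with
$f(a)=f(b)$ as the boundary of the set where $f(a)$ is above $f(b)$. The set
where $f(a)$ is below $f(b)$, suitably oriented, has the same boundary. So does
the half-sum of these two chains. The half-sum resembles the expansion below, in which a crossing enters the
formula with the factor $\eps_a/2$, whichever branch is the upper one. The price
is that the coefficients at the lower levels become functions of the whole
shadow. We first look at them in the simplest case.

\subsection{The Casson invariant}
\label{casson}

The weight system of $v_2$ is equal to 1 on two intersecting chords and to 0 on
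two disjoint ones. The symmetric formula for $v_2$ is
$$
v_2(\Gamma,\eps)=\frac14\sum_{\{a,b\}\ \rm intersecting}\eps_a\eps_b
+\bv_2(\Gamma,\emptyset).
$$
Terms linear in $\eps$ are absent because $v_2$ does not change under reflection.
The last term is an invariant of plane curves, proportional to the combination
$J^++2St$ of Arnold's invariants; see \cite{LW}, \cite{P}. Its jump under an
elementary move of the curve is a linear combination of values of the weight
system, and hence is bounded. Chang and Erickson \cite{CE} showed that
$O(n^{3/2})$ such moves suffice to make any curve simple. They deduced that
$\bv_2(\Gamma,\emptyset)=O(n^{3/2})$, and showed that this order of growth is
attained on shadows of torus knots.

\subsection{The same for any order}

Let $A$ be a set of free crossings of $(\Gamma,S)$, and let $y\in\{\pm1\}^A$.
Denote by $\bv(\Gamma,S;y)$ the mean value of $v$ over the states that agree with
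$y$ on $A$.

\begin{lemma}
\label{expand}
We have
\begin{equation}
\label{exp}
\bv(\Gamma,S;y)=\sum_{T\subset A}2^{-|T|}\,y_T\,\bv(\Gamma,S\cup T).
\end{equation}
\end{lemma}

{\em Proof.} At one crossing with sign $y_a$ we have
$$
v(K_{y_a})=\frac{v(K_+)+v(K_-)}2+\frac{y_a}2\,v(K_\times).
$$
Apply this identity at every crossing of $A$, and then average over the signs of
the other free crossings. \quad $\square$
\medskip

Taking $S=\emptyset$ and all the crossings for $A$, we get the symmetric formula
\begin{equation}
\label{sym}
v(\Gamma,\eps)=\sum_{|S|\le m}2^{-|S|}\,\eps_S\,\bv(\Gamma,S).
\end{equation}
For $|S|=m$ the coefficient $\bv(\Gamma,S)$ is equal to $w(\Gamma_S)$.
Table~\ref{glos} shows how the other coefficients correspond to the objects of
\cite{V}. It is given for orientation only and is not used in the proofs.

\begin{table}[ht]
\begin{tabular}{|l|l|}
\hline
Calculus of \cite{V} & Symmetric formula \\
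\hline
Principal part in $F_m\setminus F_{m-1}$ & Weight system $w$ \\
\hline
Spanning chain in $F_j\setminus F_{j-1}$ & Function $\bv(\Gamma,S)$, $|S|=j$ \\
\hline
Condition ``$f(a)$ is above $f(b)$'' & Factor $\eps_a/2$ \\
\hline
Boundary of the higher chains & Jump of $\bv$ when an arc is moved \\
\hline
Spanning this boundary & Summing the jumps \\
\hline
\end{tabular}
\medskip
\caption{} \label{glos}
\end{table}

Because of the symmetry, the jump at level $j$ involves only the levels
$j+2,j+4,\dots$. This cancellation is the source of the exponent in
Theorem~\ref{main}. Descending induction on the number of double points is also
the scheme of Bar-Natan's proof \cite{BN}, and the search for a disc in
Lemma~\ref{arc} below is modelled on the ``useful cycles'' of \cite{CE}.

In order 3 the lower terms of (\ref{sym}) do affect the exact maximum. There we
use a formula in which they are written out by means of arrows.

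\section{Proof of Theorem \ref{three}}
\label{proof1}

\subsection{The combinatorial formula}

In the {\em Gauss diagram} of a knot diagram, each chord is made into an arrow
from the upper branch to the lower one. We draw the circle in the plane, oriented
counterclockwise, and the arrows as straight segments.

A triple of arrows is a {\em star} if the arrows intersect pairwise and their
heads and tails alternate along the circle. A triple is a {\em cross} if it is
isomorphic to the following configuration: a vertical diameter pointing up, a
horizontal arrow in the upper half pointing right, and a horizontal arrow in the
lower half pointing left.

\begin{proposition}[see \cite{PV}, and \cite{IKT} for another proof]
\label{pv}
For any diagram of $K$,
$$
v_3(K)=\sum_{S\ \rm star}\eps_S+\frac12\sum_{S\ \rm cross}\eps_S ,
$$
where each unordered triple of arrows is counted once.
\end{proposition}

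In \cite{PV} the stars have coefficient $1/3$, because each is counted there
with its three automorphisms.

\subsection{A random tournament}

Define a directed graph whose vertices are the $n$ arrows. If two arrows $a$, $b$
intersect and form, in this order, a positive frame of the plane, draw an edge
$a\to b$. Exactly $\nu$ pairs of vertices are not joined.

A star can be drawn as three diameters whose directions make angles $2\pi/3$ with
one another. Hence it is a directed 3-cycle of our graph. In a cross, the two
horizontal arrows are disjoint and meet the vertical one from opposite sides.
Hence a cross is a directed path $a\to c\to b$ whose ends are not joined.

Join each of the $\nu$ missing pairs by an edge, choosing the directions
independently with probability $1/2$. We get a random tournament. Let $Z$ be the
number of its directed 3-cycles. Every star is such a cycle, and every cross
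becomes one with probability $1/2$. By Proposition~\ref{pv},
\begin{equation}
\label{tour}
|v_3(K)|\le \#\{\text{stars}\}+\tfrac12\,\#\{\text{crosses}\}\le \E Z .
\end{equation}

We now use the classical count of cyclic triples \cite{KS}. Let $s_a$ be the
number of edges of the tournament leaving $a$. A triple that is not a cycle has
exactly one vertex from which both its edges leave, and a cycle has none. Since
$\sum s_a=\binom n2$, this gives
\begin{equation}
\label{ks}
Z=\binom n3-\sum_a\binom{s_a}2
=\frac{n(n^2-1)}{24}-\frac12\sum_a\Bigl(s_a-\frac{n-1}2\Bigr)^2 .
\end{equation}
If the arrow $a$ is disjoint from exactly $\nu_a$ other arrows, then the variance
of $s_a$ is $\nu_a/4$. As $\sum\nu_a=2\nu$, the expectation of the last sum in
(\ref{ks}) is at least $\nu/2$. Together with (\ref{tour}) this proves
(\ref{will}). Diagrams with fewer than three crossings have $v_3=0$, and $v_3$ is
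an integer, so the conjecture follows.

If $n$ is even, then each of the $n$ squares in (\ref{ks}) is at least $1/4$.
This proves statement b).

\subsection{The case of equality}

For odd $k>0$, the standard diagram of $T(2,k)$ has $k$ positive, pairwise
intersecting arrows. Heads and tails alternate along the circle, so all $s_a$ are
equal to $(k-1)/2$. The 3-cycles are exactly the stars, and there are no crosses.
Thus $v_3(T(2,\pm k))=\pm k(k^2-1)/24$.

Conversely, let $|v_3(K)|=n(n^2-1)/24$. Then $\nu=0$ by (\ref{will}). So the
crossings can be numbered in such a way that the knot passes them in the order
$1,2,\dots,n,1,2,\dots,n$. For each $i$ modulo $n$, the two edges of the shadow
going from $i$ to $i+1$ form a simple closed curve. The rest of the shadow is
connected and disjoint from this curve, hence lies on one side of it. Therefore
the curve bounds a two-sided face on the sphere $\R^2\cup\infty$.

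These $n$ faces form a closed necklace, so on the sphere the diagram is a closed
braid with two strands. Hence $K=T(2,k)$ with $|k|\le n$, and the value of $v_3$
forces $|k|=n$. Theorem~\ref{three} is proved. \quad $\square$

\section{Proof of Theorem \ref{main}}
\label{proof2}

\subsection{The principal part and the inductive hypothesis}

For $j=m$ the theorem says that $w$ is bounded, which is clear. We fix $j<m$, put
$k=\lfloor(m-j)/2\rfloor$, and assume the theorem for all larger values of $j$.

Let $(\Gamma,S)$ be any marked shadow with $|S|=j$ and with at most $N$ free
crossings, $N\ge1$. Let $T$ consist of $2i>0$ free crossings. By the hypothesis,
\begin{equation}
\label{hyp}
|\bv(\Gamma,S\cup T)|\le C\,N^{3(k-i)/2}\quad\text{if } i\le k .
\end{equation}
If $i>k$, then $j+2i>m$, and $\bv(\Gamma,S\cup T)=0$. We must prove that
$|\bv(\Gamma,S)|\le C\,N^{3k/2}$.

\subsection{Gathering the marked points}

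A {\em box} is a closed disc which meets the shadow, contains no free crossings,
and whose boundary is transversal to the shadow and avoids its crossings. The
arcs of the shadow leaving a box are its {\em legs}.

\begin{lemma}
\label{gather}
Let $(\Gamma,S)$ have $j$ marked and at most $N$ free crossings. There is a marked
shadow $(\Gamma',S')$, with $j$ marked and at most $CN$ free crossings, such that
$S'$ lies in one box with $2j+2$ legs and
$$
|\bv(\Gamma,S)-\bv(\Gamma',S')|\le C\,N^{3k/2}.
$$
\end{lemma}

{\em Proof.} If $j=0$, take for the box a small disc around a nonsingular point
of $\Gamma$. Otherwise surround each marked point by a small box with four legs.

While there is more than one box, some arc $e$ of the shadow, lying outside the
boxes, joins two different boxes $B$ and $B'$. Shrink $B'$ and slide it along $e$
until it is next to $B$, so that its other legs trail behind it in a narrow band.
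Then unite $B$ and $B'$ into one box. If $B'$ had $q$ legs, the arc $e$ is thereby
replaced by $q-1$ parallel copies. A free crossing on $e$ is replaced by $q-1$
crossings, or by $(q-1)^2$ if it was a self-crossing of $e$.

After $j-1$ steps we obtain $(\Gamma',S')$, with one box having
$4j-2(j-1)=2j+2$ legs. Each free crossing $c$ of $\Gamma'$ comes from a free
crossing $\pi(c)$ of $\Gamma$, and the fibers of $\pi$ have size bounded in terms
of $j$.

For every state $\eps$ of $(\Gamma,S)$, the sliding can be performed in $\R^3$,
inside a thin neighborhood of the arc over $e$. It is an isotopy of singular
knots, and the new crossings inherit their upper and lower branches from the old
ones. So it produces the state $\eps'_c=y_c\,\eps_{\pi(c)}$, where the signs $y_c$
depend only on the orientations of the strands and not on $\eps$.

Expand $v(\Gamma',S',\eps')$ by (\ref{exp}) and average over $\eps$. The mean of
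$\eps'_T$ is $y_T$ if $T$ meets each fiber of $\pi$ in an even number of points,
and is 0 otherwise. Hence
$$
\bv(\Gamma,S)-\bv(\Gamma',S')=\sum_T 2^{-|T|}\,y_T\,\bv(\Gamma',S'\cup T),
$$
where the sum is over the nonempty sets $T$ with this property. Such a set with
$2i$ elements meets at most $i$ fibers, so for $i\le k$ there are $O(N^i)$ of
them. By (\ref{hyp}) the sum is at most
$C\sum_{i=1}^kN^iN^{3(k-i)/2}\le C\,N^{3k/2}$. \quad $\square$

\subsection{A long arc with close endpoints}

This is the only place where we need more about the plane than the existence of
isotopies.

\begin{lemma}
\label{arc}
Let a shadow $\Gamma$ have a box with $q$ legs and $t$ crossings outside this
box, where $t>q\,3^{10q+1}$. Then there are an arc $\alpha\subset\Gamma$ and a
simple plane arc $\beta$ with the same endpoints, both outside the box, such that

a) the number $\ell$ of crossings lying on $\alpha$ satisfies
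$1\le\ell\le200\sqrt t$;

b) the interior of $\beta$ avoids the crossings and meets $\Gamma$ transversally
in at most $\ell/2$ points.
\end{lemma}

{\em Proof.} Contract the box to a point $o$. We get a connected graph on the
sphere $\R^2\cup\infty$, in which $o$ has degree $q$ and the other $t$ vertices
have degree 4. Let $d(x)$ be the distance from $o$ to a vertex $x$ in this graph.
Choose a vertex $x_0$ at which $d$ takes its maximal value $R$.

For $0\le r<R$, let $U_r$ be the vertex set of the component containing $x_0$ in
the subgraph spanned by the vertices with $d\ge R-r$. Put $u_r=|U_r|$, and let
$b_r$ be the number of edges joining $U_r$ to the other vertices. The outer ends
of these edges have $d=R-r-1$. For $r\le R-2$ they belong to $U_{r+1}$, and for
$r=R-1$ they all coincide with $o$. Therefore
$$
u_{r+1}\ge u_r+b_r/4\quad(r\le R-2),\qquad b_{R-1}\le q .
$$
If $r\le R-2$ and $u_r<b_r^2$, then
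$u_{r+1}\ge u_r+\sqrt{u_r}/4\ge(\sqrt{u_r}+1/10)^2$. Consequently, for $r<R$,
\begin{equation}
\label{grow}
\sqrt{u_r}\ge 1+r/10\quad\text{if } u_i<b_i^2 \text{ for all } i<r .
\end{equation}

Suppose that $u_r<b_r^2$ for all $r<R$. Then (\ref{grow}) with $r=R-1$ gives
$R\le10q+1$. Hence $t\le q\,3^R\le q\,3^{10q+1}$, contrary to the assumption. So
there is a least $r$ with $u_r\ge b_r^2$. Fix it and write $U$, $u$, $b$ for
$U_r$, $u_r$, $b_r$. By (\ref{grow}),
$$
r+1\le10\sqrt t,\qquad b\le\sqrt t .
$$

A shortest path to $o$ from a vertex outside $U$ does not meet $U$. Indeed, $d$
decreases along it, so otherwise its initial part would lie in $U$. Thus both $U$
and its complement span connected subgraphs. By planar duality there is a simple
closed curve $\gamma$ which separates them, crosses each of the $b$ edges between
them once, and has no other common points with the graph. Let $\Delta$ be the
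closed disc bounded by $\gamma$ and containing $U$. It does not contain $o$.

Take any point of $\Gamma\cap\Delta$ which is not a crossing. Go from it to a
vertex of $U$ on the same edge, and then along a shortest path towards $o$. We
reach $\gamma$ after passing at most $r+1$ vertices. When this path is pushed off
the graph to one side, it crosses at most two edges near each vertex. So any two
such points can be joined in $\Delta$ by an arc whose interior meets $\Gamma$ at
most
$$
L=4(r+1)+b\le41\sqrt t
$$
times. Two points of $\Gamma\cap\gamma$ can be joined along $\gamma$ with fewer
than $b$ intersections.

The part of the closed curve $\Gamma$ lying in $\Delta$ consists of $b/2$ immersed
arcs with endpoints on $\gamma$. Altogether they pass through crossings $2u$
times. So one of them makes at least $4u/b\ge4b$ such passages. If it makes at
most $4L$ passages, take it for $\alpha$. Otherwise take for $\alpha$ a part of
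it that makes exactly $4L$ passages.

Let $p$ be the number of passages made by $\alpha$. In both cases
$0<p\le4L<200\sqrt t$, and the endpoints of $\alpha$ are joined by an arc meeting
$\Gamma$ at most $p/4$ times. Erasing the loops of this arc and moving it off
$\infty$, we obtain $\beta$. Each crossing is passed at most twice, so
$p/2\le\ell\le p$. This gives a) and b). \quad $\square$

\subsection{The jump of the mean value}

Suppose that the box in Lemma~\ref{arc} contains all the marked points. Replace
$\alpha$ by $\beta$. We get a marked shadow $(\Gamma',S)$ with the same box. It has
$t'=t-\ell+\ell'$ free crossings, where $\ell'\le\ell/2$ is the number of
crossings on $\beta$. In particular,
\begin{equation}
\label{gain}
\ell\le2(t-t').
\end{equation}

\begin{lemma}
\label{jump}
If $|S|=j$ and $t\le N$, then
$|\bv(\Gamma,S)-\bv(\Gamma',S)|\le C\,\ell\,N^{3k/2-1}$.
\end{lemma}

{\em Proof.} Let $A$ be the set of crossings of $\Gamma$ on $\alpha$, and $A'$ the
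set of crossings of $\Gamma'$ on $\beta$. Choose the signs $y$ on $A$ so that
$\alpha$ goes above the rest of the curve and passes each of its self-crossings
first along the upper branch. Choose the signs $y'$ on $A'$ so that $\beta$ goes
above the rest of the curve.

Fix any signs at the other free crossings, which are common to $\Gamma$ and
$\Gamma'$. The common part of the two singular knots can be placed in the lower
half-space. The arcs over $\alpha$ and $\beta$ can then be placed in the upper
half-space, each with only one local maximum of the height. Such arcs are
unknotted, so they are isotopic in this half-space with fixed endpoints. Hence
$$
\bv(\Gamma,S;y)=\bv(\Gamma',S;y').
$$
The signs $-y$ and $-y'$ put the two arcs below the rest, and in the same way
$\bv(\Gamma,S;-y)=\bv(\Gamma',S;-y')$.

Take the half-sum of these two equalities and expand it by (\ref{exp}). The sets
$T$ of odd cardinality cancel, and we are left with
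\begin{multline*}
\bv(\Gamma',S)-\bv(\Gamma,S)\\
=\sum_{T\subset A}2^{-|T|}y_T\,\bv(\Gamma,S\cup T)
-\sum_{T\subset A'}2^{-|T|}y'_T\,\bv(\Gamma',S\cup T),
\end{multline*}
where both sums are over nonempty sets of even cardinality. Each of $A$, $A'$ has
at most $\ell^{2i}$ subsets with $2i$ elements. By (\ref{hyp}) and the inequality
$\ell\le200\sqrt N$, the absolute value of the right-hand side is at most
$$
C\sum_{i=1}^k\ell^{2i}N^{3(k-i)/2}
\le C\,\ell\sum_{i=1}^kN^{3k/2-(i+1)/2}\le C\,\ell\,N^{3k/2-1}.
\quad\square
$$

\subsection{End of the proof}

By Lemma~\ref{gather}, after multiplying $N$ by a constant we may assume that $S$
lies in one box with $q=2j+2$ legs. Apply Lemma~\ref{arc} and replace $\alpha$ by
$\beta$, as long as the number of free crossings exceeds $q\,3^{10q+1}$. This
number decreases at each step, so the process stops.

By (\ref{gain}), the sum of the numbers $\ell$ over all steps is at most $2N$. By
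Lemma~\ref{jump}, the total change of $\bv$ is therefore at most $C\,N^{3k/2}$.
The final marked shadow has a bounded number of crossings. Up to isotopy of the
plane there are finitely many such marked shadows, so the value of $\bv$ on it is
bounded. This completes the induction and proves Theorem~\ref{main}.
\quad $\square$
\medskip

{\em Proof of Corollary~\ref{formula}.} The terms of (\ref{sym}) with $|S|=m$ form
the sum in (\ref{asym}). The terms with $|S|=m-s$ contribute
$O(n^{m-s+\frac32\lfloor s/2\rfloor})$. The exponent is $m-1$ for $s=1$, and is
at most $m-s/4\le m-1/2$ for $s\ge2$. \quad $\square$
\medskip

{\em Proof of Corollary~\ref{random}.} The mean value is $\bv(\Gamma,\emptyset)$.
The functions $\eps_S$ are orthonormal, so by (\ref{sym})
$$
\E v^2=\sum_S4^{-|S|}\,\bv(\Gamma,S)^2
\le C\sum_{j=0}^m n^{j+3(m-j)/2}=O(n^{3m/2}). \quad\square
$$

\subsection{Problems}

{\bf 1. Even numbers of crossings.} Is $M_n(v_3)$ attained at $T(2,n-1)$ for every
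even $n$? Statement b) of Theorem~\ref{three} exceeds this value by $n(n-2)/8$.

{\bf 2. Exact maxima in higher orders.} Do the knots $T(2,n)$, $n$ odd, maximize
$|c_m|$ and $|j_m|$ exactly? For which weight systems is
$\lambda(w)=|w(X_m)|$?

{\bf 3. Higher cohomology.} Is there an analogue of (\ref{asym}) for the values of
the cocycles of \cite{V} on families of knots?

\section{Comments on and proof of Theorem \ref{const}}
\label{proof3}

We treat the three statements in turn.
\smallskip

{\bf A.} Let $D$ be the signed chord diagram of a knot diagram $(\Gamma,\eps)$
with $n$ crossings. The probability that $m$ independently chosen chords are not
all distinct is $O(1/n)$. So (\ref{asym}) can be rewritten as
\begin{equation}
\label{dens}
v(\Gamma,\eps)=\frac{n^m}{2^m\,m!}\,w\langle D\rangle+O(n^{m-1/2}).
\end{equation}
It follows that
\begin{equation}
\label{upper}
M_n(v)\le\frac{\lambda(w)}{2^m\,m!}\,n^m+O(n^{m-1/2}).
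\end{equation}

For the opposite inequality we use twist sequences, as in \cite{T}. Let $D$ be any
signed diagram with $q$ chords. Choose a marked shadow $(\Gamma,S)$ with
$\Gamma_S=D$, and any signs at its $g$ free crossings. For large $n$, let $t$ be
the largest odd number with $qt+g\le n$. Replace each marked crossing by a twist
of two equally oriented strands with $t$ crossings, all having the sign of the
corresponding chord.

We obtain a knot $K_n$ with at most $n$ crossings. In its chord diagram, each
chord of $D$ is replaced by $t$ pairwise intersecting copies, and there are $g$
other chords. As $n\to\infty$, a random crossing belongs to any given twist with
probability tending to $1/q$. By (\ref{dens}),
$v(K_n)/n^m\to w\langle D\rangle/(2^m\,m!)$. Taking the supremum over $D$ proves
statement A.

The standard diagram of $T(2,n)$ consists of $n$ positive, pairwise intersecting
chords. Hence
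$$
v(T(2,n))=\frac{w(X_m)}{2^m\,m!}\,n^m+O(n^{m-1/2}).
$$
In view of (\ref{lam}) and (\ref{upper}), statements B and C will follow once we
compute $w(X_m)$ and show that it is the value of $w$ with the largest modulus.

We use the following notation. Let $D$ be a diagram with chords $1,\dots,m$, and
let $I=(I_{ab})$ be its intersection matrix over $\F_2$, with zero diagonal. For a
set $S$ of chords, let $\mu(S)$ be the number of circles obtained by the oriented
smoothing of these chords. By a theorem of Cohn and Lempel \cite{CL},
$\mu(S)-1$ is the corank of the principal submatrix $I_S$. Since $I_S$ is
alternating, this corank has the parity of $|S|$. For $D=X_m$ it is 0 if $|S|$ is
even and 1 if $|S|$ is odd.
\smallskip

{\bf B.} The relation $\nabla(L_+)-\nabla(L_-)=z\nabla(L_0)$ shows that the weight
system of $c_m$ is equal to 1 if $\mu(\{1,\dots,m\})=1$, and to 0 otherwise. For
even $m$ we have $w(X_m)=1=\max|w|$, which proves B.
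\smallskip

{\bf C.} The Jones polynomial satisfies
$$
e^{-h}V(L_+)-e^hV(L_-)=(e^{h/2}-e^{-h/2})V(L_0),
$$
and at $h=0$ it takes the value $(-2)^{\mu-1}$ on a link with $\mu$ components.
Applying this relation at each of $m$ double points, we find the weight system of
$j_m$:
\begin{equation}
\label{jones}
w(D)=\sum_S2^{m-|S|}(-2)^{\mu(S)-1}
=\sum_S(-1)^{|S|}\,2^{m-|S|}\,2^{\operatorname{corank}I_S}.
\end{equation}
Summing separately over the sets of even and of odd cardinality, we get
$$
w(X_m)=\frac{3^m+1}2-2\cdot\frac{3^m-1}2=-\frac{3^m-3}2 .
$$

It remains to prove that $|w(D)|\le(3^m-3)/2$ for every $D$. Let
$\langle\cdot,\cdot\rangle$ be the nonzero alternating form on $\F_2^2$. For
$c=(c_1,\dots,c_m)\in(\F_2^2)^m$ put
$$
\chi(c)=(-1)^{\sum_{a<b}I_{ab}\langle c_a,c_b\rangle}.
$$
If $c_a=(x_a,y_a)$, the exponent is $x^{\top}Iy$. Hence the sum of $\chi(c)$ over
all $c$ vanishing outside $S$ is equal to $2^{|S|+\operatorname{corank}I_S}$.
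Substitute this into (\ref{jones}) and sum over $S$ first. The result is
$$
w(D)=2^{-m}\sum_c\chi(c)\prod_{a=1}^m\rho(c_a),\qquad
\rho(0)=3,\quad\rho(e)=-1\ \text{ for } e\ne0 .
$$

Fix $c_2,\dots,c_m$, and let $\sigma$ be the sum of the vectors $c_b$ over the
chords $b$ which intersect the first one. Denote the number of these chords by
$d$, so that $d\le m-1$. The sum
$\sum_{c_1}\rho(c_1)(-1)^{\langle c_1,\sigma\rangle}$ is equal to 0 if $\sigma=0$,
and to 4 otherwise. Therefore
$$
|w(D)|\le2^{2-m}\sum_{c_2,\dots,c_m:\ \sigma\ne0}\ \prod_{a=2}^m|\rho(c_a)| .
$$
The Fourier transform of $|\rho|$ on $\F_2^2$ is equal to 6 at the trivial
character and to 2 at the three others. So the total weight of all
$(c_2,\dots,c_m)$ is $6^{m-1}$, and the weight of those with $\sigma=0$ is
$6^{m-1-d}(6^d+3\cdot2^d)/4$. Thus
$$
|w(D)|\le2^{2-m}\cdot\frac34\cdot6^{m-1}(1-3^{-d})
=\frac{3^m}2\,(1-3^{-d})\le\frac{3^m-3}2 .
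$$
This proves C and completes the proof of Theorem~\ref{const}. \quad $\square$

\end{document}
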